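\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gt}{\g[t]}
\newcommand{\gI}{\g \otimes I}
\newcommand{\gn}{\g^{\oplus n}}
\newcommand{\subgrp}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Second Extensions for Current Algebras via Invariant Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

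\begin{document}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra and let $I \subset \C[t]$ be the ideal of two distinct points. Boe, Drupieski, Macedo, and Nakano proved that $\h^2(\gI,\C)$ is finite-dimensional and computed it for $\g = \fsl_2$, thereby determining $\Ext^2_{\fsl_2[t]}$ between tensor products of two evaluation modules. We give a short elementary proof of these results by comparing the Koszul complex of $\gI$ over $\C$ with its Koszul complex over $\C[t]$. The same argument computes $\h^2(\gI,\C)$ and $\Ext^2_{\gt}$ for every $\g$ and any number of points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

The current algebra of a finite-dimensional complex simple Lie algebra $\g$ is $\gt = \g \otimes \C[t]$. Its finite-dimensional simple modules are the tensor products of simple evaluation modules at distinct points (cf.\ \cite[Proposition 10]{CFK}), and the first extension groups between them were found by Kodera \cite{Kod}. The study of the second extension groups leads to the following problem:
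\begin{equation} \label{q1}
\text{Given the ideal $I \unlhd \C[t]$ of $n$ distinct points, determine the $\gn$-module $\h^2(\gI,\C)$.}
\end{equation}

For $n=1$, the answer is part of a theorem of Garland and Lepowsky \cite{GL}. For $n=2$, Boe, Drupieski, Macedo, and Nakano showed that $\h^2(\gI,\C)$ is finite-dimensional \cite[Theorem 5.1.1]{BDMN}, and then obtained their main result \cite[Theorem 7.1.1]{BDMN}:
\begin{equation} \label{eq:BDMN}
\h^2(\fsl_2 \otimes I,\C) \cong [\C \boxtimes \C] \oplus [V(2) \boxtimes V(2)] \oplus [V(4) \boxtimes \C] \oplus [\C \boxtimes V(4)].
\end{equation}
Their proof combines the Garland--Lepowsky theorem, several spectral sequences, cocycle identities in a Chevalley basis, an inductive computation of the first cyclic homology of $\C \oplus I$, and separate arguments for the possible composition factors.

In this paper we solve \eqref{q1} for all $\g$ and $n$ with one exact sequence (see Theorem \ref{thm:main}). Both of the theorems just quoted are special cases (see Corollary \ref{cor:BDMN}). The idea is easiest to state for cocycles. If $\omega$ is a $2$-cocycle on $\gI$, then
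\[
(X,Y) \longmapsto \omega(tX,Y) - \omega(X,tY)
\]
is an invariant symmetric bilinear form, and such forms are easy to list. What remains is to compute a connecting homomorphism, which turns out to be the derivative $d/dt : I^3 \to I^2$. The only facts about $\g$ needed are Schur's lemma, complete reducibility, and $\h_2(\g,\C)=0$. In particular, the proof uses no affine Lie theory, cyclic homology, or spectral sequence. A standard application of the Hochschild--Serre spectral sequence afterwards converts the answer into a formula for $\Ext^2_{\gt}$ (see Theorem \ref{thm:ext}).

Our contribution is the proof rather than the formulas. Teleman \cite{Tel} used Hodge-theoretic methods to compute, in all degrees, the cohomology of the pair $(\gt,\g)$ with coefficients in an integrable highest weight module tensored with evaluation modules. The extension groups considered here can be extracted from the level zero case of that much deeper theorem. The closest elementary work is that of Zusmanovich \cite[Theorems 1 and 2, \S4]{Zus}. He sorts the $2$-cocycles and the invariant forms on current algebras over non-unital algebras into types, and works out the cohomology for $I = t\C[t]$, recovering a result of Larsson. To treat $n \geq 2$ in that way one would still have to determine the cocycles of each type, including the cyclic cocycles on $I$.

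Several of our ingredients have appeared elsewhere. Cornulier and Tessera \cite[\S8.C]{CT} compare the second homology of a Lie algebra over two ground rings and relate the kernel to invariant forms. Differences of boundaries are used in a similar way by Neeb and Wagemann \cite[Lemma 2.3]{NW} for unital coefficient algebras. Writing tensors as polynomials in several variables and restricting them to the diagonal is familiar from Gelfand--Fuchs cohomology and from conformal algebras (cf.\ \cite{Fuks,BKV}). What makes the present situation simple is that the diagonal in the plane has the single equation $x-y=0$, by which one can divide.

\subsection{Organization of the paper}

Section \ref{section:prelim} sets up the two Koszul complexes and defines a finite-dimensional $\g$-module $M$ that enters the answer. The invariant forms on $\gI$ are determined in Section \ref{section:forms}. Section \ref{section:H2} contains the main theorem and its proof, and Section \ref{section:ext} gives the application to extensions.

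\section{Preliminaries} \label{section:prelim}

\subsection{Notation} \label{ss:notation}

Unadorned tensor products and exterior powers are taken over $\C$. Fix $n \geq 1$ and distinct $a_1,\ldots,a_n \in \C$, and set
\[
f = (t-a_1)\cdots(t-a_n), \qquad I = \subgrp{f} \unlhd \C[t], \qquad L = \gI.
\]
We abbreviate $u \otimes p \in \gt$ to $up$. Evaluation at the $a_i$ identifies $\gt/L$ with $\gn$. Given a $\g$-module $F$, let $F^{(i)}$ be the $\gt$-module obtained by evaluation at $a_i$. The space $F \otimes I^k$ is also a $\gt$-module, with $up \cdot (v \otimes q) = (u \cdot v) \otimes pq$, and the Chinese Remainder Theorem gives
\begin{equation} \label{eq:CRT}
F \otimes (I^2/I^3) \cong F^{(1)} \oplus \cdots \oplus F^{(n)}.
\end{equation}
The simple $\fsl_2$-module of highest weight $\lambda$ is denoted $V(\lambda)$.

We use the following textbook facts \cite[\S7.8]{Wei}. If $\fs$ is a complex semisimple Lie algebra and $F$ is a finite-dimensional $\fs$-module, then $F$ is completely reducible, and $\h^1(\fs,F) = \h^2(\fs,F) = 0$ (the Whitehead Lemmas). If $F$ is simple and nontrivial, then $\h^k(\fs,F)=0$ for all $k$.

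We regard $S^2$ and $\Lambda^2$ as the spaces of symmetric and antisymmetric tensors, with $X \wedge Y = X \otimes Y - Y \otimes X$. Let $\sigma$ be the flip of $\g \otimes \g$, and let $\kappa : \g \otimes \g \to \C$ be the Killing form. By Schur's lemma every invariant bilinear form on $\g$ is a multiple of $\kappa$. Hence
\[
S^2\g = S_0 \oplus \C\Omega,
\]
where $S_0 = S^2\g \cap \ker\kappa$ and $\Omega$ is the invariant tensor with $\kappa(\Omega)=1$. Neither $S_0$ nor $\Lambda^2\g$ has a trivial summand.

\subsection{Two Koszul complexes} \label{ss:complexes}

The group $\h_2(L,\C)$ is the middle homology of the complex $\Lambda^3 L \to \Lambda^2 L \to L$ with differentials
\[
\partial(X \wedge Y) = [X,Y], \qquad
\partial(X \wedge Y \wedge W) = [X,Y] \wedge W + [Y,W] \wedge X + [W,X] \wedge Y,
\]
and $\h^2(L,\C)$ is its dual as a $\gt$-module. The second formula can be rewritten as
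\begin{equation} \label{eq:cartan}
\partial(c \wedge W) = (\partial c) \wedge W + W \cdot c \qquad (c \in \Lambda^2 L,\ W \in L).
\end{equation}
In particular $L$ acts trivially on $\h_2(L,\C)$, which is thus a $\gn$-module.

Now $L$ is also a Lie algebra over $\C[t]$. Since $I$ is free of rank one, the $k$-th exterior power of $L$ over $\C[t]$ is $D_k = \Lambda^k\g \otimes I^k$. The differential $D_k \to D_{k-1}$ is that of $\g$ tensored with the inclusion $I^k \subset I^{k-1}$. The natural maps
\[
\pi : \Lambda^k L \to D_k, \qquad u_1p_1 \wedge \cdots \wedge u_kp_k \mapsto (u_1 \wedge \cdots \wedge u_k) \otimes p_1 \cdots p_k \qquad (k=1,2,3)
\]
form a surjection of complexes of $\gt$-modules. Its kernel $K_\bullet$ is spanned by the relations that make the wedge product $\C[t]$-multilinear, that is, by those that move $t$ from one factor to another. So
\begin{equation} \label{eq:K}
K_1 = 0, \qquad K_2 = \operatorname{span}\{ tX \wedge Y - X \wedge tY : X,Y \in L \}, \qquad K_3 = K_2 \wedge L.
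\end{equation}

\subsection{The module \texorpdfstring{$M$}{M}}

Set $Z_k = \ker(\partial : \Lambda^k\g \to \Lambda^{k-1}\g)$, and define a $\g$-module homomorphism
\[
\varphi : \Lambda^3\g \to \g \otimes \g, \qquad \varphi(u \wedge v \wedge w) = [u,v] \otimes w + [v,w] \otimes u + [w,u] \otimes v.
\]
Since $\partial = (1-\sigma)\varphi$ on $\Lambda^3\g$, one has $\varphi(Z_3) \subseteq S^2\g$. Set
\[
M = Z_2 \oplus \big( S^2\g / \varphi(Z_3) \big).
\]

\begin{lemma} \label{lem:M}
One has $\varphi(Z_3) = U \oplus \C\Omega$ for a submodule $U \subseteq S_0$. Hence $M \cong Z_2 \oplus S_0/U$ has no trivial summand. If $\g = \fsl_2$, then $M \cong V(4)$.
\end{lemma}

\begin{proof}
The invariant functional $\kappa\varphi : u \wedge v \wedge w \mapsto 3\kappa([u,v],w)$ is nonzero. It cannot vanish on $Z_3$, because $\Lambda^3\g/Z_3$ embeds in $\Lambda^2\g$ and so has no trivial summand. Thus $\varphi(Z_3)$ has a trivial summand, which must be $\C\Omega$, and we take $U = \varphi(Z_3) \cap S_0$. For $\g = \fsl_2$, the bracket $\Lambda^2\g \to \g$ is bijective and $\dim \Lambda^3\g = 1$. Then $Z_2 = 0$, $U = 0$, and $M \cong S_0 \cong V(4)$.
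\end{proof}

\section{Invariant forms on \texorpdfstring{$\gI$}{g otimes I}} \label{section:forms}

\subsection{}

The first lemma is a restatement of the known fact that commuting linear maps on $\g$ are scalars (cf.\ \cite{BZ}). We prove it by the classical argument for the pair symmetry of a curvature tensor. The second lemma is closely related to \cite[Theorem 2]{Zus}.

\begin{lemma} \label{lem:cyclic}
Let $\gamma$ be a bilinear form on $\g$ such that $\gamma([u,v],w)$ is alternating in $u,v,w$. Then $\gamma$ is a multiple of $\kappa$.
\end{lemma}

\begin{proof}
Set $R(u,v,w,z) = \gamma([u,v],[w,z])$. By hypothesis this equals $\gamma([v,[w,z]],u)$, so the Jacobi identity gives
\[
J(u,v,w,z) := R(u,v,w,z) + R(u,w,z,v) + R(u,z,v,w) = 0.
\]
Since $R$ is skew in its first two and in its last two arguments,
\[
2R(u,v,w,z) - 2R(w,z,u,v) = J(u,v,w,z) - J(v,w,z,u) - J(w,z,u,v) + J(z,u,v,w) = 0.
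\]
As $\g = [\g,\g]$, the form $\gamma$ is symmetric. Then $\gamma([u,v],w) = \gamma([v,w],u) = \gamma(u,[v,w])$, so $\gamma$ is invariant.
\end{proof}

\begin{lemma} \label{lem:forms}
Let $\beta$ be an $L$-invariant symmetric $\C$-bilinear form on $L$. Then there is a linear functional $\ell$ on $I^3$ such that
\[
\beta(up,wq) = \kappa(u,w)\,\ell(pq) \qquad \text{for all $u,w \in \g$, $p \in I^2$, $q \in I$.}
\]
\end{lemma}

\begin{proof}
The trilinear form $\beta([X,Y],W)$ is alternating, and it vanishes on $K_3$ because $[tX,Y] = [X,tY]$. So it equals $\tau \circ \pi$ for some functional $\tau$ on $\Lambda^3\g \otimes I^3$. For $h \in I^3$, define $\gamma_h(u,w) = \beta(uf^2, w\,h/f^2)$. Then
\[
\gamma_h([u,v],w) = \beta([uf,vf],w\,h/f^2) = \tau((u \wedge v \wedge w) \otimes h).
\]
By Lemma \ref{lem:cyclic}, $\gamma_h = \ell(h)\kappa$ for a scalar $\ell(h)$, which depends linearly on $h$. For $p \in I^2$ and $q \in I$ we get
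\[
\beta([u,v]p,wq) = \beta([uf,v\,p/f],wq) = \tau((u \wedge v \wedge w) \otimes pq) = \kappa([u,v],w)\,\ell(pq).
\]
This suffices because $\g = [\g,\g]$.
\end{proof}

\subsection{Coinvariants of the symmetric square}

Set $B = S^2L/(L \cdot S^2L)$. To describe $B$, we identify
\[
L \otimes L = f(x)f(y)\,(\g \otimes \g)[x,y], \qquad up \otimes vq = (u \otimes v)\,p(x)q(y).
\]
Then $S^2L$ consists of the elements $s$ with $s(y,x) = \sigma s(x,y)$, and $up \in \gt$ acts by
\begin{equation} \label{eq:action}
p(x)\,(\ad u \otimes 1) + p(y)\,(1 \otimes \ad u).
\end{equation}
Given $s = f(x)f(y)P(x,y) \in S^2L$, we record the values $P(a_i,a_j)$ for $i<j$, together with the class of the diagonal restriction $s(t,t) \in S^2\g \otimes I^2$ modulo $S_0 \otimes I^3$. By \eqref{eq:action}, this defines a $\gt$-module homomorphism
\[
\rho : S^2L \longrightarrow T \oplus \big( S_0 \otimes (I^2/I^3) \big) \oplus (\Omega \otimes I^2), \qquad \text{where } T = \bigoplus_{i<j} \g^{(i)} \otimes \g^{(j)}.
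\]

\begin{proposition} \label{prop:B}
The map $\rho$ induces an isomorphism $B \cong T \oplus \big( S_0 \otimes (I^2/I^3) \big) \oplus (\Omega \otimes I^2)$.
\end{proposition}

\begin{proof}
Since $L$ acts trivially on the target, $\rho$ factors through $B$.

For surjectivity, first take $P = \eta\,(q(x)+q(y))/2$ with $\eta \in S^2\g$ and $q \in \C[t]$. This gives $s(t,t) = \eta \otimes f^2q$, so every diagonal restriction occurs. Next choose $e_i \in \C[t]$ with $e_i(a_i) = 1$ and $e_i(a_j)=0$ for $j \neq i$. For $i<j$ and $\eta \in \g \otimes \g$, the polynomial
\[
P = \frac{x-y}{a_i-a_j} \big( \eta\, e_i(x)e_j(y) - \sigma(\eta)\, e_j(x)e_i(y) \big)
\]
gives an element of $S^2L$ whose image is $\eta \in \g^{(i)} \otimes \g^{(j)}$, with all other components zero.

For injectivity, suppose $\rho(s) = 0$. Then $P(t,t) \in S_0 \otimes I$, so $\kappa(s(t,t)) = 0$ and $P(a_i,a_i) = 0$. Also $P(a_i,a_j) = 0$ for $i<j$, and by symmetry for $i>j$. Since $f(x)$ and $f(y)$ generate the ideal of the $n^2$ points $(a_i,a_j)$, it follows that
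\begin{equation} \label{eq:deep}
s \in (\gI^2) \otimes L + L \otimes (\gI^2).
\end{equation}
A functional on $B$ is the same thing as an invariant symmetric form $\beta$ on $L$. By \eqref{eq:deep}, Lemma \ref{lem:forms}, and the symmetry of $\beta$, one has $\beta(s) = \ell(\kappa(s(t,t))) = 0$. This holds for every $\beta$, so $s$ is zero in $B$.
\end{proof}

\section{Calculation of \texorpdfstring{$\h_2(\gI,\C)$ and $\h^2(\gI,\C)$}{the second homology and cohomology}} \label{section:H2}

\subsection{}

We can now answer \eqref{q1}.

\begin{theorem} \label{thm:main}
Let $\g$ be a finite-dimensional complex simple Lie algebra, let $a_1,\ldots,a_n \in \C$ be distinct, and let $I = \subgrp{(t-a_1)\cdots(t-a_n)}$. There is an isomorphism of $\gn$-modules
\[
\h_2(\gI,\C) \cong \C^{\,n-1} \oplus \bigoplus_{i<j} \big( \g^{(i)} \otimes \g^{(j)} \big) \oplus \bigoplus_{i=1}^n M^{(i)},
\]
and $\h^2(\gI,\C)$ is the dual of this module.
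\end{theorem}

Finite-dimensional $\fsl_2$-modules are self-dual, so Theorem \ref{thm:main} and Lemma \ref{lem:M} yield the two theorems from \cite{BDMN} quoted in the introduction.

\begin{corollary} \label{cor:BDMN}
The spaces $\h_2(\gI,\C)$ and $\h^2(\gI,\C)$ are finite-dimensional. If $\g = \fsl_2$ and $n=2$, then \eqref{eq:BDMN} holds as an isomorphism of $\fsl_2 \times \fsl_2$-modules. \qed
\end{corollary}

\subsection{The exact sequence}

The theorem will follow from Proposition \ref{prop:B} and the next lemma.

\begin{lemma} \label{lem:sequence}
There is an exact sequence of $\gt$-modules
\begin{equation} \label{eq:sequence}
Z_3 \otimes I^3 \stackrel{\delta}{\longrightarrow} B \longrightarrow \h_2(L,\C) \longrightarrow Z_2 \otimes (I^2/I^3) \longrightarrow 0.
\end{equation}
For $\zeta \in Z_3$ and $p \in I$, the element $\delta(\zeta \otimes p^3)$ is the class of
\begin{equation} \label{eq:delta}
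\varphi(\zeta)\; p(x)p(y)\, \frac{p(x)-p(y)}{x-y}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the short exact sequence $0 \to K_\bullet \to \Lambda^\bullet L \to D_\bullet \to 0$ of Section \ref{ss:complexes}, with all three complexes concentrated in degrees $1,2,3$. Since $K_1=0$, it gives an exact sequence
\[
\h_3(D_\bullet) \stackrel{\delta}{\longrightarrow} \h_2(K_\bullet) \longrightarrow \h_2(L,\C) \longrightarrow \h_2(D_\bullet) \longrightarrow 0.
\]
Here $\h_3(D_\bullet) = Z_3 \otimes I^3$. By the second Whitehead Lemma $\partial(\Lambda^3\g) = Z_2$, so $\h_2(D_\bullet) = Z_2 \otimes (I^2/I^3)$.

Every element of $K_2$ is a cycle, so \eqref{eq:cartan} and \eqref{eq:K} give $\partial K_3 = L \cdot K_2$. Multiplication by $x-y$ on $L \otimes L$ is injective, commutes with the action \eqref{eq:action}, and satisfies
\[
(x-y)(X \otimes Y + Y \otimes X) = tX \wedge Y - X \wedge tY.
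\]
It is therefore a $\gt$-module isomorphism $S^2L \to K_2$, and it identifies $B$ with $K_2/(L \cdot K_2) = \h_2(K_\bullet)$. This proves \eqref{eq:sequence}.

To compute $\delta$, write $\zeta = \sum_k u_k \wedge v_k \wedge w_k$ and lift $\zeta \otimes p^3$ to $\sum_k u_kp \wedge v_kp \wedge w_kp \in \Lambda^3L$. Since $\varphi(\zeta)$ is symmetric, the boundary of this lift is
\[
\varphi(\zeta)\,p(x)^2p(y) - \sigma\varphi(\zeta)\,p(x)p(y)^2 = \varphi(\zeta)\,p(x)p(y)\big(p(x)-p(y)\big).
\]
Dividing by $x-y$ gives \eqref{eq:delta}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We apply $\rho$ to \eqref{eq:delta}. The component in $T$ is zero, because $p(x)p(y)$ is divisible by $f(x)f(y)$ and the last factor vanishes at $(a_i,a_j)$ for $i \neq j$. The restriction to the diagonal is
\[
\varphi(\zeta) \otimes p^2p' = \tfrac13\, \varphi(\zeta) \otimes (p^3)',
\]
where the prime denotes $d/dt$. By polarization, the cubes $p^3$ with $p \in I$ span $I^3$. Set $(I^3)' = \{h' : h \in I^3\} \subseteq I^2$. Then by Lemma \ref{lem:M}, the image of $\rho\delta$ is the reduction modulo $S_0 \otimes I^3$ of
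\[
\varphi(Z_3) \otimes (I^3)' = \big( U \otimes (I^3)' \big) \oplus \big( \Omega \otimes (I^3)' \big).
\]

Two properties of $(I^3)'$ finish the calculation. First, $(I^3)'$ maps onto $I^2/I^3$, since $(f^3q)' \equiv 3f^2f'q$ modulo $I^3$ and $f'$ is invertible modulo $f$. Second, differentiation induces a bijection $\C[t]/(\C \oplus I^3) \to \C[t]/(I^3)'$, so
\[
\dim I^2/(I^3)' = (3n-1) - 2n = n-1.
\]
As $\gt$ acts trivially on $\Omega \otimes I^2$, Proposition \ref{prop:B} now gives
\[
\coker\delta \cong T \oplus \big( (S_0/U) \otimes (I^2/I^3) \big) \oplus \C^{\,n-1}.
\]
By \eqref{eq:sequence}, the $\gn$-module $\h_2(L,\C)$ is an extension of $Z_2 \otimes (I^2/I^3)$ by $\coker\delta$. Both are finite-dimensional, so the extension splits. The theorem follows from \eqref{eq:CRT} and the isomorphism $M \cong Z_2 \oplus S_0/U$. \qed

\begin{remark}
Taking $n=1$ shows that $M \cong \h_2(\g \otimes t\C[t],\C)$. Thus $M$ is the module whose highest weights are given by \cite[Theorem 8.6]{GL}, although that theorem plays no role above.
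\end{remark}

\section{\texorpdfstring{$\Ext^2$}{Ext2} between simple modules} \label{section:ext}

\subsection{}

As in \cite{BDMN}, extension groups are taken in the category of all $\gt$-modules. Any two finite-dimensional simple $\gt$-modules are annihilated by $L$ for a suitable choice of $a_1,\ldots,a_n$, so the next theorem applies to every such pair. Set
\[
N = \bigoplus_{i<j} \big( \g^{(i)} \otimes \g^{(j)} \big) \oplus \bigoplus_{i=1}^n M^{(i)}.
\]
Then $\h_2(L,\C) \cong \C^{\,n-1} \oplus N$, and by Lemma \ref{lem:M} the $\gn$-module $N$ has no trivial summand.

\begin{theorem} \label{thm:ext}
Let $V$ and $V'$ be finite-dimensional $\gt$-modules annihilated by $\gI$. Then
\[
\Ext^2_{\gt}(V,V') \cong \Hom_{\gn}(N \otimes V, V').
\]
\end{theorem}

\begin{proof}
Since $\Ext^2_{\gt}(V,V') \cong \h^2(\gt,V^* \otimes V')$, it suffices by complete reducibility to show that $\h^2(\gt,F) \cong \Hom_{\gn}(N,F)$ for each finite-dimensional simple $\gn$-module $F$. Following \cite[\S4]{BDMN}, consider the Hochschild--Serre spectral sequence \cite[\S7.5]{Wei}
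\[
E_2^{i,j} = \h^i\big(\gn, \Hom_\C(\h_j(L,\C),F)\big) \Rightarrow \h^{i+j}(\gt,F).
\]
The module $\h_1(L,\C) = \g \otimes (I/I^2)$ is finite-dimensional, so $E_2^{2,0} = E_2^{1,1} = E_2^{2,1} = 0$ by the Whitehead Lemmas. Hence there is an exact sequence
\begin{equation} \label{eq:LHS}
0 \to \h^2(\gt,F) \to \Hom_{\gn}(\C^{\,n-1} \oplus N,F) \to \h^3(\gn,F).
\end{equation}
If $F$ is nontrivial, then the last term vanishes and $\C^{\,n-1}$ contributes nothing, which proves the claim. If $F = \C$, we must show that $\h^2(\gt,\C) = 0$. This group does not depend on $I$, so we may apply \eqref{eq:LHS} with $n=1$, which embeds it in $\Hom_\g(M,\C) = 0$.
\end{proof}

Specializing to $\g = \fsl_2$ gives a closed formula. The case $n=2$ is the one treated in \cite{BDMN}.

\begin{corollary}
Let $\g = \fsl_2$, let $V = \bigotimes_{i=1}^n V(\lambda_i)^{(i)}$, and let $V' = \bigotimes_{i=1}^n V(\mu_i)^{(i)}$. If $\lambda_i - \mu_i$ is odd for some $i$, then $\Ext^2_{\gt}(V,V') = 0$. Otherwise $\dim \Ext^2_{\gt}(V,V')$ is the number of $n$-tuples of integers $(k_1,\ldots,k_n)$ such that
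\[
k_1 + \cdots + k_n = 2 \qquad \text{and} \qquad |\lambda_i - \mu_i| \leq 2k_i \leq \lambda_i + \mu_i \quad \text{for all $i$.}
\]
\end{corollary}

\begin{proof}
Since $\g \cong V(2)$ and $M \cong V(4)$, the module $N$ is the direct sum of the modules $\bigotimes_i V(2k_i)^{(i)}$ over all $n$-tuples of nonnegative integers with sum $2$. By the Clebsch--Gordan formula, the space $\Hom_{\fsl_2}(V(2k) \otimes V(\lambda),V(\mu))$ is one-dimensional if $\lambda - \mu$ is even and $|\lambda-\mu| \leq 2k \leq \lambda+\mu$, and is zero otherwise. Now apply Theorem \ref{thm:ext}.
\end{proof}

\end{document}
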